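\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\qed}{\hfill\ensuremath{\square}}
\newcommand{\pf}{\noindent{\sl Proof}.\ }
\newcommand{\p}{\partial}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\BA}{\mathbf{A}}
\newcommand{\BE}{\mathbf{E}}
\newcommand{\BI}{\mathbf{I}}
\newcommand{\BJ}{\mathbf{J}}
\newcommand{\BK}{\mathbf{K}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\BG}{\mathbf{\Gamma}}
\newcommand{\Bb}{\mathbf{b}}
\newcommand{\Bf}{\mathbf{f}}
\newcommand{\Bn}{\mathbf{n}}
\newcommand{\Bu}{\mathbf{u}}
\newcommand{\Bv}{\mathbf{v}}
\newcommand{\Bw}{\mathbf{w}}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\By}{\mathbf{y}}

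\begin{document}

\title{A short proof of the convergence rates for eigenvalues of the elastic Neumann--Poincar\'e operator in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a smooth closed planar curve, the eigenvalues of the elastic Neumann--Poincar\'e operator accumulate at two points. Ando, Kang and Miyanishi proved that they approach these points at a polynomial rate if the curve has finite smoothness, and at an exponential rate if it is real analytic. We derive both rates, with the same exponents, from one elementary determinant inequality. The proof takes place in $L^2$ of the circle and needs no conformal mapping, spectral projection, Schatten class or symmetrization.
\end{abstract}

\section{Introduction}

The subject of this paper is the speed at which eigenvalues of the elastic Neumann--Poincar\'e (NP) operator approach their accumulation points. We give a short proof of the two estimates obtained by Ando, Kang and Miyanishi in \cite{AKM}.

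Let $\Omega\subset\Rbb^2$ be a bounded simply connected domain, and let $\lambda,\mu$ be Lam\'e parameters with $\mu>0$ and $\lambda+\mu>0$. The elastic NP operator $\BK$ is the double layer operator on $\p\Omega$ for the Lam\'e system $\mu\Delta+(\lambda+\mu)\nabla\nabla\cdot$. It fails to be compact even on smooth boundaries \cite{DKV}. Put
\begin{equation}
k_0=\frac{\mu}{2(2\mu+\lambda)}>0 .
\end{equation}
Ando, Ji, Kang, Kim and Yu \cite{AJKKY} showed that $\BK^2-k_0^2\BI$ is compact on $H^{1/2}(\p\Omega)^2$ if $\p\Omega$ is $C^{1,\alpha}$ with $\alpha>0$. The eigenvalues of $\BK$ therefore fall into two sequences $\lambda_j^\pm$, with limits $\pm k_0$.

For the electro-static NP operator, which is compact, polynomial decay of the eigenvalues was proved in \cite{MS} and refined in \cite{JL,FKM}. Exponential decay on analytic curves was proved in \cite{AKM-JIE}. The elastic counterparts are Theorems 3.1 and 4.2 of \cite{AKM}. If $\p\Omega$ is $C^{k,\alpha}$ with $k+\alpha>2$, then
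\begin{equation}\label{intro1}
\lambda_j^\pm=\pm k_0+o(j^d)\quad\text{for every } d>-(k+\alpha)+3/2 .
\end{equation}
If $\p\Omega$ is real analytic and $q$ is its parametrization by a Riemann mapping, then
\begin{equation}\label{intro2}
\lambda_j^\pm=\pm k_0+o(e^{-\epsilon j})\quad\text{for every } \epsilon<\epsilon_q/8 ,
\end{equation}
where $\epsilon_q$ is the modified maximal Grauert radius, recalled in subsection \ref{subsec:param}.

The proof in \cite{AKM}, which is the only one we know of, moves the Hilbert transform of $\p\Omega$ to the circle by the Riemann mapping and diagonalizes the principal part of $\BK$. It then separates the two sequences by Riesz projections, following Gilfeather \cite{G}, and expands and estimates these projections. From there, \eqref{intro1} comes from the Schatten class criterion of Delgado and Ruzhansky \cite{DR}, and \eqref{intro2} from Plemelj's symmetrization and the min-max principle.

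We prove \eqref{intro1} and \eqref{intro2} (Theorems \ref{thm:smooth} and \ref{thm:analytic}) without separating the sequences. In any parametrization, $\BK=k_0\BJ+\BR$, where $\BJ$ is a constant matrix times the Hilbert transform of the \emph{circle} and $\BR$ has a regular kernel. Since $\BJ$ does not mix Fourier frequencies, $\BK^2-k_0^2\BI$ inherits the Fourier decay of that kernel with no loss. One determinant inequality converts this decay into both rates. As a by-product, \eqref{intro2} holds for every regular analytic parametrization.

The individual ideas have precedents. The periodic Hilbert transform in the elastic double layer kernel is familiar in numerical analysis (see, for example, \cite{DSS}). The operator $\BK^2-k_0^2\BI$ comes from \cite{AJKKY}, and Rozenblum \cite[Proposition 3.1]{R} estimates eigenvalues of polynomially compact pseudodifferential operators by passing to such a polynomial. The continuation of the kernel to a strip follows \cite{AKM-JIE,AKM}. Bounding eigenvalues through Fourier coefficients and determinants goes back at least to Hille and Tamarkin \cite{HT}, and our Lemma \ref{lem:det} is a form of the product inequalities of Weyl \cite{W} and Horn \cite{H}. Our contribution is to combine these ideas so that the steps of \cite{AKM} listed above become unnecessary. All the estimates we need are proved below.

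Section \ref{sec:pre} computes the kernel and establishes the splitting of $\BK$. Section \ref{sec:poly} contains the determinant inequality and the polynomial rate, and Section \ref{sec:exp} the exponential rate. A brief conclusion follows.

\section{Preliminaries}\label{sec:pre}

\subsection{The elastic NP operator}

The Kelvin matrix is
$$
\BG(\Bw)=\frac{\alpha_1}{2\pi}\ln|\Bw|\,\BI-\frac{\alpha_2}{2\pi}\frac{\Bw\Bw^\top}{|\Bw|^2},
\qquad
\alpha_{1,2}=\frac12\Big(\frac1\mu\pm\frac1{2\mu+\lambda}\Big).
$$
With $\Bn$ the outward unit normal, the conormal derivative is $\p_\nu\Bu=\lambda(\nabla\cdot\Bu)\Bn+\mu(\nabla\Bu+\nabla\Bu^\top)\Bn$. It acts on matrices column by column. The elastic NP operator is
$$
\BK[\Bf](\Bx)=\mathrm{p.v.}\int_{\p\Omega}\p_{\nu_\By}\BG(\Bx-\By)\,\Bf(\By)\,d\sigma(\By).
$$

Let $\Bw=\By-\Bx$ and $\Bu(\By)=2\pi\BG(\Bw)\Bb$ for a constant vector $\Bb$. Differentiation gives $\nabla\cdot\Bu=(\alpha_1-\alpha_2)\,\Bw\cdot\Bb/|\Bw|^2$ and
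$$
\nabla\Bu+\nabla\Bu^\top=(\alpha_1-\alpha_2)\frac{\Bb\Bw^\top+\Bw\Bb^\top}{|\Bw|^2}
-2\alpha_2\frac{\Bw\cdot\Bb}{|\Bw|^2}\Big(\BI-2\frac{\Bw\Bw^\top}{|\Bw|^2}\Big).
$$
Since $\mu(\alpha_1-\alpha_2)=2k_0$, $\lambda(\alpha_1-\alpha_2)=1-4k_0$ and $2\mu\alpha_2=1-2k_0$, we obtain the well-known formula
\begin{equation}\label{kernel}
\pi\,\p_{\nu_\By}\BG(\Bx-\By)=k_0\frac{\Bw\Bn^\top-\Bn\Bw^\top}{|\Bw|^2}
+\frac{\Bw\cdot\Bn}{|\Bw|^2}\Big(k_0\BI+(1-2k_0)\frac{\Bw\Bw^\top}{|\Bw|^2}\Big),
\qquad \Bn=\Bn_\By .
\end{equation}
The double layer kernel is also commonly defined as the transpose of this matrix. That convention only changes the sign of the matrix $\BE$ below, so the proof covers both.

We list the eigenvalues of $\BK$ other than $\pm k_0$ with multiplicity. Those with nonnegative real part are denoted by $\lambda_j^+$ and the others by $\lambda_j^-$, and each list is ordered so that $|\lambda_j^\pm\mp k_0|$ is nonincreasing. Moving finitely many eigenvalues between the lists would not affect the theorems. Since $|\lambda_l^\pm\pm k_0|\ge k_0$, we have
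\begin{equation}\label{square}
k_0\,|\lambda_j^\pm\mp k_0|\le |(\lambda_l^\pm)^2-k_0^2| \qquad\text{for } 1\le l\le j .
\end{equation}
The eigenvalues may be taken on $H^{1/2}(\p\Omega)^2$, as in \cite{AKM}, or on $L^2(\p\Omega)^2$. We use only that the eigenfunctions are square integrable.

\subsection{Parametrization of the NP operator}\label{subsec:param}

Identify $\Rbb^2$ with $\Cbb$ and let $\Tbb=\Rbb/2\pi\Zbb$. Let $q:\Tbb\to\p\Omega$ be a regular counterclockwise parametrization, so that $q$ is bijective and $q'\neq0$. If $\p\Omega$ is $C^{k,\alpha}$, we take $q$ of class $C^{k,\alpha}$, for instance proportional to arc length. If $q$ is real analytic, its \emph{modified maximal Grauert radius} $\epsilon_q$ is the supremum of those $\epsilon$ for which $q$ extends holomorphically to the strip $|\Im t|<\epsilon$ and satisfies
\begin{equation}\tag{G}\label{G}
q(t)\neq q(s)\quad\text{whenever } |\Im t|<\epsilon,\ s\in\Rbb,\ t-s\notin2\pi\Zbb .
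\end{equation}

Through $\Bf\mapsto\Bf\circ q$ we regard $\BK$ as an operator on the complex space $L^2(\Tbb)^2$. Define
$$
\BJ[\Bf](t)=\frac1{2\pi}\,\mathrm{p.v.}\int_{-\pi}^{\pi}\cot\frac{s-t}2\;\BE\,\Bf(s)\,ds,
\qquad
\BE=\begin{bmatrix}0&-1\\1&0\end{bmatrix}.
$$
The classical formula for the Hilbert transform on the circle reads
\begin{equation}\label{J}
\BJ[e^{imt}\Bb]=i\,(\operatorname{sgn}m)\,e^{imt}\,\BE\Bb,\qquad m\in\Zbb,\ \Bb\in\Cbb^2 .
\end{equation}
Hence $\BJ$ is bounded, $\BJ^*=\BJ$, and $\BJ^2=\BI-\BP$, where $\BP$ is the orthogonal projection onto the constants.

\begin{prop}\label{prop:split}
Let $q$ be $C^{k,\alpha}$ with $k\ge2$ and $0\le\alpha<1$. Then $\BK=k_0\BJ+\BR$, where $\BR[\Bf](t)=\int_{-\pi}^\pi r(t,s)\Bf(s)\,ds$, and the matrix kernel $r$ has the following properties.
\begin{itemize}
\item[{\rm(i)}] It belongs to $C^{k-2,\alpha}(\Tbb^2)$.
\item[{\rm(ii)}] If $q$ is real analytic, then $r$ extends continuously to $\{|\Im t|<\epsilon_q\}\times\Rbb$, and the extension is holomorphic and $2\pi$-periodic in $t$.
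\end{itemize}
\end{prop}

\pf
Consider the divided difference
\begin{equation}\label{D}
D(t,s)=\frac{q(s)-q(t)}{2\sin\frac{s-t}2}
=\frac{(s-t)/2}{\sin\frac{s-t}2}\int_0^1q'\big(t+\tau(s-t)\big)\,d\tau ,
\end{equation}
where the last expression is used for $|s-t|<2\pi$. The function $D$ changes sign when $t$ or $s$ is increased by $2\pi$, so \eqref{D} shows that it is $C^{k-1,\alpha}$ on $\Rbb^2$. It has no zeros, because $q$ is injective and $D(s,s)=q'(s)$. Put
$$
D^*(t,s)=\overline{D(\bar t,s)},\qquad
\Bv=\Big(\frac{D+D^*}{2},\ \frac{D-D^*}{2i}\Big)^\top .
$$
For real $t$, the vector $\Bv$ is just $D$ viewed in $\Rbb^2$.

Let $\Bx=q(t)$ and $\By=q(s)$. Then $\Bn\,d\sigma=-iq'(s)\,ds$, and $\Bw$ is a real multiple of $\Bv$. Therefore
$$
\frac{\Bw\Bn^\top-\Bn\Bw^\top}{|\Bw|^2}\,d\sigma=(\Re F)\,\BE\,ds,\qquad
\frac{\Bw\cdot\Bn}{|\Bw|^2}\,d\sigma=(\Im F)\,ds,\qquad
\frac{\Bw\Bw^\top}{|\Bw|^2}=\frac{\Bv\Bv^\top}{DD^*},
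$$
where
$$
F=\frac{q'(s)}{q(s)-q(t)}=\frac12\cot\frac{s-t}2+\frac{\p_sD}{D}.
$$
Substituting in \eqref{kernel}, we find that the kernel of $\BK$ is $\frac{k_0}{2\pi}\cot\frac{s-t}2\,\BE+r(t,s)$ with
\begin{equation}\label{r}
r=\frac{k_0}{2\pi}\Big(\frac{\p_sD}{D}+\frac{\p_sD^*}{D^*}\Big)\BE
+\frac1{2\pi i}\Big(\frac{\p_sD}{D}-\frac{\p_sD^*}{D^*}\Big)
\Big(k_0\BI+(1-2k_0)\frac{\Bv\Bv^\top}{DD^*}\Big).
\end{equation}
The principal values on $\p\Omega$ and on $\Tbb$ agree, since $|\Bx-\By|<\delta$ corresponds to $t-\delta_1<s<t+\delta_2$ with $\delta_1/\delta_2\to1$ as $\delta\to0$. Thus $\BK=k_0\BJ+\BR$. The right side of \eqref{r} is unchanged when $D$ changes sign, so $r$ is periodic, and (i) follows.

Now let $q$ be real analytic. Formula \eqref{D}, with the last expression used for $|s-\Re t|<2\pi$, defines $D$ for $|\Im t|<\epsilon_q$ and $s\in\Rbb$. There $D$ and $\p_sD$ are continuous, and holomorphic in $t$. By \eqref{G} and $q'(s)\ne0$, the function $D$ still has no zeros. The same statements hold for $D^*$, because the strip is invariant under conjugation. So (ii) also follows from \eqref{r}. \qed

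\medskip
We measure the regularity of $r$ by the numbers
$$
\rho_m=\Big(\int_{-\pi}^\pi|r_m(s)|^2\,ds\Big)^{1/2},\qquad
r_m(s)=\frac1{2\pi}\int_{-\pi}^\pi r(t,s)e^{-imt}\,dt\qquad(m\in\Zbb),
$$
where $|\cdot|$ is the Euclidean norm of the matrix entries.

\section{Polynomial rate on smooth boundaries}\label{sec:poly}

Our first goal is \eqref{intro1}.

\begin{thm}\label{thm:smooth}
Let $\p\Omega$ be $C^{k,\alpha}$ with $0\le\alpha<1$ and $k+\alpha>2$. For every $d>-(k+\alpha)+3/2$,
$$
\lambda_j^\pm=\pm k_0+o(j^d)\quad\text{as } j\to\infty .
$$
\end{thm}

\subsection{A determinant inequality}

\begin{lem}\label{lem:det}
Let $A$ be a bounded operator on a Hilbert space with orthonormal basis $\{\varphi_n\}_{n\ge1}$. Let $0<\omega_1\le\omega_2\le\cdots$, and suppose that $M=\sum_n\omega_n^2\|A^*\varphi_n\|^2$ is finite. If $V$ is an $A$-invariant subspace of dimension $j$, then
$$
|\det(A|_V)|^2\le\frac{M^j}{j!\,(\omega_1\cdots\omega_j)^2}.
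$$
\end{lem}

\pf
Choose an orthonormal basis $u_1,\dots,u_j$ of $V$. Let $X$ be the matrix with $j$ columns whose $n$-th row is $(\langle Au_l,\varphi_n\rangle)_{l=1}^j$. By Bessel's inequality, this row has length at most $\|A^*\varphi_n\|$. By Parseval's identity, $X^*X$ is the Gram matrix of $Au_1,\dots,Au_j$, so $\det(X^*X)=|\det(A|_V)|^2$.

Apply the Cauchy--Binet formula to the first $N$ rows of $X$, bound each $j\times j$ minor by the product of the lengths of its rows (Hadamard's inequality), and let $N\to\infty$. Since $n_1<\dots<n_j$ implies $\omega_{n_l}\ge\omega_l$, we get
$$
|\det(A|_V)|^2\le\sum_{n_1<\dots<n_j}\prod_{l=1}^j\|A^*\varphi_{n_l}\|^2
\le\frac1{(\omega_1\cdots\omega_j)^2}\sum_{n_1<\dots<n_j}\prod_{l=1}^j\omega_{n_l}^2\|A^*\varphi_{n_l}\|^2 .
$$
Each product in the last sum occurs $j!$ times in the expansion of $M^j$. \qed

\medskip
Both theorems will follow from the next estimate.

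\begin{prop}\label{prop:main}
If $0<\omega_1\le\omega_2\le\cdots$ and $\sum_{m\in\Zbb}\omega_{4|m|+2}^2\,\rho_m^2<\infty$, then there is a constant $C$ such that
$$
|\lambda_j^\pm\mp k_0|\le C\,j^{-1/2}(\omega_1\cdots\omega_j)^{-1/j}\quad\text{for all } j .
$$
\end{prop}

\pf
Let $\BA=\BK^2-k_0^2\BI$. From $\BK=k_0\BJ+\BR$ and $\BJ^2=\BI-\BP$ we have
$$
\BA=\BR\BK+k_0\BJ\BR-k_0^2\BP,\qquad
\BA^*=\BK^*\BR^*+k_0\BR^*\BJ-k_0^2\BP .
$$
Let $\varphi=(2\pi)^{-1/2}e^{imt}\Bb$, where $\Bb\in\Cbb^2$ is a unit vector. Then $\BR^*\varphi=\sqrt{2\pi}\,r_m^*\Bb$, so $\|\BR^*\varphi\|\le\sqrt{2\pi}\,\rho_m$. If $m\neq0$, then $\BP\varphi=0$, and by \eqref{J} the function $\BJ\varphi$ has the same form as $\varphi$, with the same $m$. Hence
\begin{equation}\label{rows}
\|\BA^*\varphi\|\le\sqrt{2\pi}\,(\|\BK\|+k_0)\,\rho_m\qquad(m\neq0).
\end{equation}

With $m\in\Zbb$ and $\Bb\in\{(1,0)^\top,(0,1)^\top\}$, these functions form an orthonormal basis of $L^2(\Tbb)^2$. Number them $\varphi_1,\varphi_2,\dots$ in order of nondecreasing $|m|$. The two functions of frequency $m$ then have indices at most $4|m|+2$. So \eqref{rows} and the hypothesis show that $M=\sum_n\omega_n^2\|\BA^*\varphi_n\|^2$ is finite.

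Fix a sign, and let $V\subset L^2(\Tbb)^2$ be spanned by linearly independent eigenfunctions of $\BK$ for $\lambda_1^\pm,\dots,\lambda_j^\pm$. By \eqref{square} and Lemma \ref{lem:det},
$$
\big(k_0|\lambda_j^\pm\mp k_0|\big)^j\le\prod_{l=1}^j|(\lambda_l^\pm)^2-k_0^2|
=|\det(\BA|_V)|\le\frac{M^{j/2}}{\sqrt{j!}\;\omega_1\cdots\omega_j}.
$$
Take $j$-th roots and use $j!\ge(j/e)^j$. \qed

\subsection{Proof of Theorem \ref{thm:smooth}}

Choose $\beta$ with $0<\beta<k+\alpha-2$ and $-\beta-1/2<d$. We first recall Bernstein's argument for the decay of $\rho_m$. By Proposition \ref{prop:split}\,(i), the function $g=\p_t^{k-2}r$ satisfies $|g(t+h,s)-g(t,s)|\le Ch^\alpha$ for $h>0$. Parseval's identity in $t$, integrated in $s$, gives
$$
\sum_{m\neq0}|m|^{2(k-2)}\,|e^{imh}-1|^2\rho_m^2\le Ch^{2\alpha}.
$$
Take $h=2^{-p}$ with $p=0,1,2,\dots$. For $2^p\le|m|<2^{p+1}$ we have $|e^{imh}-1|\ge2\sin\frac12$, so
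$$
\sum_{2^p\le|m|<2^{p+1}}\rho_m^2\le C\,2^{-2p(k+\alpha-2)} .
$$
It follows that $\sum_m(4|m|+2)^{2\beta}\rho_m^2<\infty$. Proposition \ref{prop:main} with $\omega_n=n^\beta$ now yields
$$
|\lambda_j^\pm\mp k_0|\le Cj^{-1/2}(j!)^{-\beta/j}\le Ce^\beta j^{-\beta-1/2}=o(j^d).
$$
This proves the theorem. \qed

\section{Exponential rate on analytic boundaries}\label{sec:exp}

Let $q$ be real analytic and $0<\gamma<\epsilon_q$. By Proposition \ref{prop:split}\,(ii), periodicity and Cauchy's theorem, the integral defining $r_m(s)$ may be taken along the line $\Im t=-\gamma\operatorname{sgn}m$. On this line $|e^{-imt}|=e^{-\gamma|m|}$, and $r$ is bounded on $\{|\Im t|\le\gamma\}\times[-\pi,\pi]$. Thus
\begin{equation}\label{expcoef}
\rho_m\le C_\gamma\,e^{-\gamma|m|}\qquad(m\in\Zbb).
\end{equation}

\begin{thm}\label{thm:analytic}
Let $\p\Omega$ be real analytic, and let $q$ be any regular real analytic parametrization of it, for instance one given by a Riemann mapping. For every $\epsilon<\epsilon_q/8$,
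$$
\lambda_j^\pm=\pm k_0+o(e^{-\epsilon j})\quad\text{as } j\to\infty .
$$
\end{thm}

\pf
We may assume $\epsilon>0$. Choose $\gamma$ with $8\epsilon<\gamma<\epsilon_q$, and put $\omega_n=e^{2\epsilon n}$. Then $\omega_{4|m|+2}=e^{4\epsilon}e^{8\epsilon|m|}$, so \eqref{expcoef} gives the hypothesis of Proposition \ref{prop:main}. Since $(\omega_1\cdots\omega_j)^{1/j}=e^{\epsilon(j+1)}$, we conclude that
$$
|\lambda_j^\pm\mp k_0|\le Cj^{-1/2}e^{-\epsilon j}=o(e^{-\epsilon j}).
$$
This proves the theorem. \qed

\section*{Conclusion}

The two convergence rates of \cite{AKM} are the cases $\omega_n=n^\beta$ and $\omega_n=e^{2\epsilon n}$ of Proposition \ref{prop:main}. The proof also accounts for the exponents. In the smooth case, the kernel costs two derivatives of the boundary, and the factor $j!$ in Lemma \ref{lem:det} returns half of one. In the analytic case, there are four basis functions for each value of $|m|\ge1$, and taking a geometric mean costs another factor of two. Because $q$ is arbitrary in Theorem \ref{thm:analytic}, the number $\epsilon_q$ there can be replaced by its supremum over all parametrizations, the modified maximal Grauert radius of $\p\Omega$.

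We make no claim that the exponents are optimal. Like the argument of \cite{AKM}, ours gives the same bound at $k_0$ and at $-k_0$, although on ellipses the two rates differ \cite{AJKKY,AKM}.

\end{document}
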